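# Irreducible simple subgroups of exceptional groups over imperfect fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomas classified the simple subgroups of rank at least 2 of an exceptional algebraic group that lie in no proper parabolic subgroup, over an algebraically closed field. We extend this classification, including conjugacy, to all separably closed fields of odd characteristic. Over every imperfect such field of characteristic 3, each of $F_4,E_6,E_7,E_8$ has infinitely many new classes. They have type $A_2$ and are not forms of any subgroup in Thomas's tables. In every characteristic we also determine how the classes in those tables split.

## 1. Introduction

Let $k$ be a separably closed field of characteristic $p>0$, let $K$ be its algebraic closure, and let $\mathbb F\subset k$ be the algebraic closure of $\mathbb F_p$. Let $G$ be an adjoint simple $k$-group of exceptional type, with Lie algebra $\mathfrak g$. It is split, and we regard it as defined over $\mathbb F$. Centres, centralisers, normalisers and kernels are scheme-theoretic. Other subgroups are smooth and connected unless we say otherwise.

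A $k$-subgroup is *$k$-irreducible* if it lies in no proper parabolic $k$-subgroup. It is *absolutely irreducible* if it lies in no proper parabolic subgroup of $G_K$. It is *$G$-cr* over a field if, for each parabolic subgroup over that field containing it, it lies in a Levi subgroup over that field [Se]. We use the same terms for homomorphisms.

### Previous results

For $k=K$, the irreducible simple subgroups of rank at least 2 were found by Liebeck and Seitz [LS] for $p>7$, by Stewart [St] for $F_4$, and by Thomas [T1] for $E_6,E_7,E_8$. Thomas then classified all irreducible connected subgroups [T2, T3]. The subgroup $F_4<E_8$ for $p=3$, found by Craven, Stewart and Thomas [CST], must be added to these lists. We call the result *Thomas's tables*. Litterick and Thomas [LT] classified the non-$G$-cr reductive subgroups in good characteristic.

Over imperfect fields, examples show that complete reducibility can change on passing to $K$; see [BMR1, Example 5.11], [U] and [BLU]. Sercombe [Sc] studies maximal subgroups of maximal rank over arbitrary fields. I know of no classification of $k$-irreducible simple subgroups when $k\ne K$.

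### New results

**Theorem 1.** *Let $p$ be arbitrary.*

*(a) Every class in Thomas's tables has a representative $X_0$ over $\mathbb F$. There is a smallest overgroup $M$ of $X_0$ of the form $C_G(A)^\circ$, with $A$ an infinitesimal subgroup scheme of a torus. Write*
$$D=Z(M)^\circ/(Z(M)^\circ\cap X_0)\cong\textstyle\prod_i\mu_{q_i},\qquad \Gamma=N_G(X_0)(K)/X_0(K).$$
*The $G(k)$-classes of $k$-subgroups that are $G(K)$-conjugate to $X_0$ correspond bijectively to the $\Gamma$-orbits on $H^1(k,D)=\prod_i k^*/k^{*q_i}$. Each class contains an $M_{\rm ad}(k)$-conjugate of $X_0$.*

*(b) If $p$ is good for $G$, then $D=1$, and every $k$-irreducible reductive subgroup is absolutely irreducible.*

To describe the new subgroups, let $p=3$ and $a\in k^*$. Let $J_a=M_3(k)^3$ be the first Tits construction, with unit $(1,0,0)$ and norm
$$\operatorname{Nm}(x_0,x_1,x_2)=\det x_0+a\det x_1+a^{-1}\det x_2-\operatorname{tr}(x_0x_1x_2).$$
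This is a split Albert algebra. Simultaneous conjugation defines
$$\varphi_a:SL_3\to \operatorname{Aut}(J_a)=F_4,$$
which we also regard as a map to $E_6$ or $E_8$. Its fixed algebra is $k_a=k[u]$, where $u=(0,1,0)$ and $u^3=a$. If $a$ is not a cube, we identify $k_a$ with $k(a^{1/3})\subset K$.

Put $d_b=\operatorname{diag}(b,1,1)$, and let $\mathrm{Fr}$ be the Frobenius map of $SL_3$. Write the subgroup $A_2A_5<E_7$ so that its other root spaces form $K^3\otimes\Lambda^4K^6$ and its dual, and put
$$\sigma_a(x)=(d_axd_a^{-1},\,S^2x).$$

In $E_8$, the subgroup $F_4$ commutes with a subgroup $G_2$. Let $\eta:SL_3\to G_2$ be the long root embedding. In §6.2 we construct homomorphisms $\rho_\theta:SL_3\to E_8$, for $\theta\in k_a^*$, which commute with $\varphi_a$. The map $\rho_1$ is the short root embedding into $G_2$.

**Theorem 2.** *Let $p\neq2$, and let $X$ be a simple $k$-subgroup of $G$ of rank at least 2. Then $X$ is $k$-irreducible if and only if one of the following holds.*

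*(i) $X$ is absolutely irreducible, and so is given by Thomas's tables and Theorem 1.*

*(ii) $p=3$, and $X$ is $G(k)$-conjugate to the image of one of the following maps $SL_3\to G$, where $1\ne a\in k^*/k^{*3}$.*

| $G$ | image of $x$ | further parameters |
|---|---|---|
| $F_4$, $E_6$ | $\varphi_a(x)$ | |
| $E_7$ | $\sigma_a(x)$ | |
| $E_8$ (1) | $\varphi_a(\mathrm{Fr}^rx)\,\eta(x)$ | $r\ge0$ |
| $E_8$ (2) | $\varphi_a(x)\,\eta(d_b\,\mathrm{Fr}^r(x)\,d_b^{-1})$ | $r\ge1$, $b\in k^*/k_a^{*3}$ |
| $E_8$ (3) | $\varphi_a(x)\,\rho_\theta(\mathrm{Fr}^rx)$ | $r\ge1$, $\theta\in k_a^*/k^*$ |
| $E_8$ (4) | $\varphi_a(\mathrm{Fr}^rx)\,\rho_1(x)$ | $r\ge1$ |

*No subgroup in (ii) is absolutely irreducible. Two of them are $G(k)$-conjugate if and only if they come from the same row, have the same $r$, and have equal or mutually inverse parameters $a$, $(a,b)$ or $(a,\theta)$.*

**Corollary 3.** *Let $G$ be any exceptional group over any field $k_0$ of odd characteristic $p$. Let $X$ be an absolutely simple subgroup of rank at least 2 that is $G$-cr over $k_0$. Then $X$ is $G$-cr over $\overline{k_0}$, unless $p=3$ and $X$ has type $A_2$.*

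For $k=K$ the theorems reduce to Thomas's classification, which we use and do not reprove. For $p=2$ we classify only the absolutely irreducible subgroups.

We analyse unipotent radicals level by level, as in [LS, St]. Our rationality criterion, Lemma 3.4, is modelled on the tangent space argument of Ramanan and Ramanathan [RR]. The construction of $\rho_\theta$ was suggested by Levi subgroups of exotic pseudo-reductive groups of type $G_2$ [CGP].

## 2. Proof of Theorem 1

Smooth $k$-schemes have dense sets of $k$-points. In particular, torsors under smooth $k$-groups are trivial. We write $H^1(k,-)$ for flat cohomology.

**Lemma 2.1.** *Let $X$ be semisimple and $H$ reductive, both over $\mathbb F$. Every irreducible homomorphism $\varphi:X_K\to H_K$ is conjugate to one defined over $\mathbb F$.*

*Proof.* As $X(\mathbb F)$ is dense, $\varphi(X(\mathbb F_q))$ is irreducible for some $q$. Take $q$ larger than the degrees of the polynomials describing $\varphi$ on root groups, in a faithful representation of $H$. A finite group has finitely many classes of irreducible homomorphisms to $H$ [Ma], so each class contains one over $\mathbb F$. Conjugate so that $\varphi(X(\mathbb F_q))\subset H(\mathbb F)$, and interpolate. ∎

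*Proof of Theorem 1(a).* Lemma 2.1 gives $X_0$. Put $C=C_G(X_0)$ and $N=N_G(X_0)$.

An irreducible subgroup has finite centraliser and fixes no nonzero nilpotent element of $\mathfrak g$ [T1, Lemmas 3.5, 3.10]. So $C^\circ$ is infinitesimal and contains no $\alpha_p$. Hence it is of multiplicative type [DG, IV.3.3.7].

The group $M=C_G(C^\circ)^\circ$ is reductive and contains $C^\circ$ centrally. Thus $C^\circ$ lies in a torus and equals $Z(M)^\circ$. Every infinitesimal $A$ centralising $X_0$ lies in $C^\circ$, so $M$ is the stated smallest overgroup.

Since $\operatorname{Out}(X_0)$ is étale, $N^\circ=X_0C^\circ$. As $\mathbb F$ is algebraically closed, $N/X_0=D\rtimes\Gamma$. The classes to be counted correspond to $H^1(k,N)$. Consider
$$H^1(k,N)\to H^1(k,D\rtimes\Gamma)=H^1(k,D)/\Gamma .$$
This map is injective, because the lifts of an isomorphism between induced torsors form a torsor under a smooth form of $X_0$. It is surjective, because $H^1(k,C^\circ)\to H^1(k,D)$ is surjective: indeed $H^2(k,\mu_n)=0$ for all $n$. Finally, $H^1(k,C^\circ)=H^1(k,Z(M))$ is the cokernel of $M(k)\to M_{\rm ad}(k)$. ∎

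*Proof of Theorem 1(b).* In good characteristic all centralisers in $G$ are smooth [BMRT, Theorem 1.2]. So $D=1$, and normalisers of semisimple subgroups are smooth.

A $k$-irreducible reductive $X$ is semisimple, since tori split. Spread out its embedding to a family over an irreducible $\mathbb F$-variety. Over any algebraically closed field of good characteristic, $G$ has countably many classes of reductive subgroups [LT, Corollary 11]. Taking that field uncountable, we see that one conjugacy class occupies a dense constructible subset of the family. This subset contains an $\mathbb F$-point. It is therefore defined over $\mathbb F$ and contains the generic point.

Thus $X_K$ is conjugate to an $\mathbb F$-subgroup $X_0$. As $N_G(X_0)$ is smooth, $X$ and $X_0$ are $G(k)$-conjugate. Then $X_0$ is irreducible over $\mathbb F$, hence over $K$. ∎

## 3. Rationality criteria

From now on $p$ is odd, $X$ is simply connected and semisimple, and $\varphi:X\to G$ is defined over $k$. Modules and their cohomology are taken over $K$.

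A cocharacter $\lambda\neq0$ gives a grading $\mathfrak g=\bigoplus\mathfrak g(i)$ and a parabolic subgroup $P_\lambda=QL_\lambda$. Its unipotent radical has a central filtration $Q=Q_1\supset Q_2\supset\cdots$, with $Q_i/Q_{i+1}\cong\mathfrak g(i)$ as $L_\lambda$-modules [ABS].

**Lemma 3.1.** *Let $X$ act on a smooth $k$-variety $\Omega$. Let $\omega\in\Omega^X(K)$, and put $V=T_\omega\Omega$. Suppose that $H^1(X,V)=0$ or that $\dim_\omega\Omega^X\ge\dim V^X$. Then every neighbourhood of $\omega$ in $\Omega^X$ has a $k$-point.*

*Proof.* The fixed scheme has tangent space $V^X$. The lifts of a fixed point across a small extension of Artin local $K$-algebras form an $X$-equivariant $V$-torsor. The obstruction to a fixed lift therefore lies in $H^1(X,V)$. Under either hypothesis, $\Omega^X$ is smooth at $\omega$. ∎

When $\Omega=G/H$ with $H$ smooth, a fixed $k$-point gives an element of $G(k)$ conjugating $\varphi$ into $H$.

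**Lemma 3.2.** *Suppose $\mathfrak g(i)=0$ for $i>2$.*

*(a) The $L_\lambda$-varieties $Q$ and $\operatorname{Lie}Q$ are isomorphic. If $\varphi_K$ is conjugate into $L_\lambda$, then $\varphi$ is $k$-reducible.*

*(b) Suppose $\lambda$ is the coroot of a long root. If a conjugate of $\varphi_K$ lies in $P_\lambda$ and has no nonzero fixed vector on $Q/Q_2$, then $\varphi$ is $k$-reducible.*

*Proof.* (a) Let $s$ be conjugation by $\lambda(-1)$. The map $q\mapsto(q\,s(q)^{-1})^{(p+1)/2}$ induces an equivariant section of $Q\to Q/Q_2$. This gives the isomorphism. The opposite unipotent radical is open in $G/P_\lambda$, so near the base point the fixed scheme is a vector space. Apply Lemma 3.1.

(b) The conjugate defines a class in $H^1(X,Q/Q_2)$. If this class vanishes, then $\varphi_K$ is conjugate into $L_\lambda$, since $X$ acts trivially on $Q_2$. Then (a) applies.

Otherwise $\mathfrak g/\operatorname{Lie}P_\lambda$ is a nonsplit extension of $\mathfrak g(-2)=K$ by $\mathfrak g(-1)$, because bracketing with $\mathfrak g(-2)$ identifies $\mathfrak g(1)$ with $\mathfrak g(-1)$. It then has no nonzero fixed vector, and Lemma 3.1 applies. ∎

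Now let $\pi:X\to L_\lambda$ and $\lambda$ be defined over $\mathbb F$. With $X$ acting through $\pi$, put
$$C=C_G(\pi),\qquad\mathfrak c=\operatorname{Lie}C=\mathfrak g^X,\qquad\mathcal N=H^1(X,\mathfrak g).$$
Then $\mathcal N$ is a finite-dimensional $C$-module, graded by $\lambda$.

For $m\geq1$, an *$m$-lift* of $\pi$ is a $K$-homomorphism $\psi(x)=\gamma(x)\pi(x)$ with $\gamma(X)\subset Q_m$. Modulo $Q_{m+1}$, the map $\gamma$ is a cocycle $\gamma_m:X\to\mathfrak g(m)$. Its class $z\in\mathcal N(m)$ is the *leading class* of $\psi$. A 1-lift with $z\ne0$ lies in no Levi subgroup of $P_\lambda$.

**Lemma 3.3.** *Let $H$ be an $\mathbb F$-subgroup containing the images of $\pi$ and $\lambda$. Assume that $H$ is reductive or contains a maximal torus of $G$. Let $\psi$ be an $m$-lift.*

*(a) If $z$ maps to zero in $H^1(X,\mathfrak g(m)/\mathfrak h(m))$, and $H^1(X,\mathfrak g(i)/\mathfrak h(i))=0$ for $i>m$, then $\psi$ is $Q_m$-conjugate into $H$.*

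*(b) If $H^1(X,\mathfrak g/\mathfrak h)=0$ and $\varphi_K$ is conjugate to $\psi$, then $\varphi$ is $G(k)$-conjugate into $H$.*

*Proof.* Suppose $\gamma$ takes values in $(H\cap Q_m)Q_i$. It induces a cocycle in $\mathfrak g(i)/\mathfrak h(i)$, which by hypothesis can be removed by conjugating by $Q_i$. Induction proves (a).

In (b), we may thus assume $\psi(X)\subset H$. The action of $\psi$ on $\mathfrak g/\mathfrak h$ is filtered, with associated graded action $\pi$. So its $H^1$ vanishes, and Lemma 3.1 applies to $G/H$. ∎

**Lemma 3.4.** *Let $\psi$ be an $m$-lift with leading class $z$.*

*(a) If $y=y_j+y_{j+1}+\cdots\in\mathfrak g$ is fixed by $\psi$ modulo degrees greater than $j+m$, then $y_j\in\mathfrak c$ and $y_jz=0$.*

*(b) Suppose that $\varphi_K$ is conjugate to $\psi$, that $C$ is smooth, and that no nonzero element of any $\mathfrak c(j)$ with $j<0$ kills $z$. Then $\varphi$ is $k$-reducible.*

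*Proof.* (a) Degree $j$ gives $y_j\in\mathfrak c$. Degree $j+m$ gives $[\gamma_m(x),y_j]=y_{j+m}-\pi(x)y_{j+m}$, which is a coboundary.

(b) Let $X$ act on $\Omega=G/Q_m$ by
$$x\cdot hQ_m=\varphi(x)\,h\,\pi(x)^{-1}Q_m .$$
This action is defined over $k$. A point $hQ_m$ is fixed exactly when $h^{-1}\varphi h$ is an $m$-lift.

Write $\psi=g^{-1}\varphi g$. The fixed scheme contains the image of $g(C\cap P_\lambda)$. So its dimension at $gQ_m$ is at least $\sum_{0\le i<m}\dim\mathfrak c(i)$.

The tangent space of $\Omega$ there is $\mathfrak g/\operatorname{Lie}Q_m$, with $X$ acting through $\psi$. The lowest term of a fixed vector lies in $\mathfrak c$, and by (a) it has nonnegative degree. So the same sum is an upper bound for the dimension of the fixed space. By Lemma 3.1, $\varphi$ is $G(k)$-conjugate into $P_\lambda$. ∎

We recall two facts about a reductive group $C_0$, with maximal torus $S$ and a Weyl-invariant norm on cocharacters, acting on a module $V$.

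* **Kempf** [Ke]. A nonzero unstable vector has an optimal cocharacter $\lambda$. It is unique up to scaling and conjugacy under $R_u(P_\lambda)$, and $P_\lambda$ contains all $K$-points of the stabiliser.
* **Kirwan–Ness** (see [Ts] for all characteristics). Let $0\ne v\in V(m)$ with $m>0$. Then $\lambda$ is optimal for $v$ if and only if the following holds: for no $c\in C_{C_0}(\lambda)$ is there a cocharacter $\mu\perp\lambda$ of $S$ that is positive on all weights of $cv$.

The second condition depends only on the $C_{C_0}(\lambda)$-module $V(m)$.

**Lemma 3.5.** *Let $C_0\subset C$ be reductive, with maximal torus $S$. Suppose $\varphi_K$ is conjugate to a lift of $\pi$ for a cocharacter of $S$, but not to $\pi$. Then $\lambda$, $m$ and the lift can be chosen so that $z\ne0$ and $\lambda$ is optimal for $z$.*

*Proof.* Only finitely many groups $Q_m$ arise from cocharacters of $S$. Hence we can choose the data with $m/\|\lambda\|$ maximal. Then $z\neq0$, since otherwise we could increase $m$.

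Suppose the Kirwan–Ness condition fails for $c$ and $\mu$. Conjugate by $c$, and then by $Q_m$, so that $\gamma_m$ involves only the weights of $cz$. Replacing $\lambda$ by a multiple of $\lambda+\epsilon\mu$, for small rational $\epsilon>0$, now increases the ratio. This is a contradiction. ∎

The proper parabolic subgroups containing a given subgroup form a convex subcomplex of the building [Se].

**Lemma 3.6.** *Over $K$, suppose a subgroup of a reductive group lies in a maximal parabolic $P$, has irreducible image in $P/R_u(P)$, and lies in no Levi subgroup of $P$. Then $P$ is the only proper parabolic containing it.*

*Proof.* The vertex $P$ is isolated in the fixed subcomplex. By convexity, any other fixed point is opposite to $P$. Such a point would give a Levi subgroup of $P$ containing the subgroup. ∎

## 4. The possible exceptions

For $p=3$, let $W$ be the 7-dimensional simple $SL_3$-module $\mathfrak{sl}_3/K$. We have
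$$H^1(W)=K,\quad H^2(W)=0,\quad H^1(W\otimes W^{[r]})=0\quad(r\ge0).\tag{4.1}$$
The first two follow from $0\to W\to\mathfrak{pgl}_3\to K\to0$, whose middle term is a dual Weyl module. The last is [T1, Lemma 3.14] for $r>0$, and the absence of self-extensions for $r=0$.

**Proposition 4.1.** *Let $X$ be simple of rank at least 2. Let $\varphi$ have central kernel and be $k$-irreducible, but not absolutely irreducible. Then $p=3$, $X=SL_3$, and one of the following holds.*

*(a) $G=F_4$, $E_6$ or $E_7$, and $\varphi_K$ lies in a single conjugacy class depending only on $G$. It is conjugate to a 1-lift, with $z\neq0$, of an irreducible map to a Levi subgroup of type $B_3$, $D_4$ or $A_6$ respectively.*

*(b) $G=E_8$, and $\varphi$ is $G(k)$-conjugate into $E_6A_2$. The projection to $A_2$ is surjective. The projection to $E_6$ is $k$-irreducible but not absolutely irreducible.*

*(c) $G=E_8$, and $\varphi_K$ is conjugate to a 1-lift, with $z\ne0$, of the map to a Levi subgroup $D_7$ given by $W\perp W^{[r]}$, where $r\geq1$.*

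*Proof.* By Theorem 1(b), either $p=3$, or $p=5$ and $G=E_8$. Choose a parabolic over $K$ that is minimal among those containing $\varphi(X)$. Let $L$ be a Levi subgroup of it and let $\pi:X\to L$ be the projection.

The map $\pi$ is irreducible in $L$, so by Lemma 2.1 we may take $L$ and $\pi$ over $\mathbb F$. The derived group $L'$ has no factor $A_1$, and $G\neq G_2$. The kernel of $\pi$ is central, since it meets a maximal torus in the same subgroup as $\ker\varphi$.

Put $S=Z(L)^\circ$, a maximal torus of $C$. Let $\mathfrak g_\chi$ denote the $S$-weight spaces. For type $E$, the $L'$-modules that occur are listed in [T1, Appendix A].

**Step 1: cases with vanishing cohomology.** By Lemma 3.3(b) with $H=L$, some $H^1(X,\mathfrak g_\chi)$ with $\chi\ne0$ is nonzero. We use three facts from [Jan].

* **(V1)** Tilting modules have $H^1=0$. They include the simple Weyl modules. They are closed under tensor products and summands, and so under $\Lambda^i$ for $i<p$.
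* **(V2)** $H^1=0$ if a central element acts as $-1$.
* **(V3)** $H^1(X,V^{[r]})\cong H^1(X,V)$. Also, let $X$ have type $A_2,A_3$ or $B_2$. Let $A$ be a nontrivial restricted simple Weyl module whose highest weight is not congruent modulo $p$ to the negative of a simple root. Then $H^1(X,A\otimes V^{[r]})=0$ for $r\ge1$.

For (V3), the Frobenius kernel has $H^1=0$ on $K$ and on $A$ by [Jan, II.12.2]; now use the five-term exact sequence. The condition on $A$ holds for multiples of fundamental weights, and for the adjoint module of $A_2$ when $p=5$.

An irreducible subgroup of $SL(V)$ is irreducible on $V$. For an orthogonal or symplectic group, $V$ is an orthogonal sum of distinct simple modules [T1, Lemma 3.2]. With the dimensions in [Lü], this gives the following cases, apart from $L'=D_7$ and $L'=E_7$.

* *$L'$ is simple and $\pi(X)=L'$.* Each $\mathfrak g_\chi$ is a simple Weyl module, so (V1) applies. We omit this case below.
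* *$G=F_4$.* The possibilities are $A_3,G_2,A_2<B_3$. The first two are covered by (V1).
* *$L'=A_n$ in type $E$.* Each $\mathfrak g_\chi$ is $\Lambda^iV$ or its dual, with $i\le3$. The possibilities are $B_2<A_3,A_4$; $A_2,A_3,C_3<A_5$; $B_3,G_2<A_6$; $B_3,C_4,D_4<A_7$; $A_2<A_6$ for $p=3$; and $A_2<A_7$ for $p=5$. Except for $A_2<A_6$, the module $V$ is a simple Weyl module, so only $i=p=3$ matters. Then (V2) covers $A_3,C_3<A_5$ and the subgroups of $A_7$. For $B_3,G_2<A_6$, the module $\Lambda^3V$ is a sum of simple Weyl modules, of dimensions $35$ and $27+7+1$ respectively.
* *$L'=D_4,D_5,D_6$.* The nontrivial $\mathfrak g_\chi$ are natural or half-spin modules. (V1) covers $B_{n-1}<D_n$, $G_2<D_4$, and $A_2<D_4$ for $p=5$. (V1) and (V2) cover $B_2<D_5$ acting by its adjoint module. (V3) covers $B_2<D_5$ and $A_3<D_6$ acting as $5\perp5^{[r]}$ and $6\perp6^{[r]}$. Only $A_2<D_4$ with $p=3$ remains.
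* *$L'$ is not simple.* Then $L'=A_2A_2$, $A_3A_3$, $A_3A_4$ or $D_4A_2$. (V1) and (V3) apply, except to $D_4A_2$ with $p=3$.
* *$L'=E_6$.* The nontrivial $\mathfrak g_\chi$ have dimension 27, and we use [T1, Theorem 1]. These modules are tilting for $F_4$, $C_4$ and $G_2$. For the subgroup $A_2$ with highest weight $(2,2)$, the composition factors are the Steinberg module if $p=3$, and have dimensions 19 and 8 if $p=5$; each has $H^1=0$. Diagonal subgroups of $A_2^3$ are covered by (V1) and (V3). There remain, for $p=3$, the diagonal subgroups of $A_2\tilde A_2<A_2G_2$ with unequal twists.

Thus either $L'\in\{D_7,E_7\}$, or $p=3$, $X=SL_3$ and
$$L'\in\{B_3,\ A_5,\ A_6,\ D_4,\ D_4A_2,\ E_6\}.$$

**Step 2: $L'=E_7$, $L'=A_5$, and $L'=E_6$ in $E_7$.** An irreducible subgroup of $E_7$ fixes no nonzero vector in the 56-dimensional module [T1, proof of Lemma 6.4]. So Lemma 3.2(b) excludes $L'=E_7$.

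That lemma also excludes $A_5<E_6$, since $\Lambda^3V$ has composition factors of dimensions $3,3,7,7$. For $A_5$ in $E_7$ or $E_8$, either $\Lambda^3V$ does not occur, or $L$ lies in a Levi subgroup $H$ of type $E_6$. In the latter case $\Lambda^3V$ does not occur in $\mathfrak g/\mathfrak h$. Lemma 3.3(b) excludes both cases.

For $E_6<E_7$, the tangent space of $G/P_\lambda$ has composition factors of dimensions 21 and 6. Lemma 3.1 excludes this case.

**Step 3: $(G,L')=(F_4,B_3)$, $(E_7,A_6)$ or $(E_8,D_7)$.** Here $\dim S=1$, and the grading is as in Lemma 3.2. So $\varphi_K$ is not conjugate to $\pi$, and we can choose a lift with $z\ne0$ and $m\in\{1,2\}$.

We have $\mathfrak g(0)=\operatorname{Lie}S\oplus\operatorname{Lie}L'$. By Schur's lemma $X$ has no nonzero fixed vector in $\operatorname{Lie}L'$. Lemma 3.2(a), for $\pm\lambda$, now shows that $\dim C=\dim\mathfrak c$. So $C$ is smooth. It is reductive because $\pi$ is $G$-cr [BMR1, Proposition 3.12].

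By Lemma 3.4(b), $C^\circ$ has type $A_1$ and $fz=0$, where $e,h,f$ is a standard basis of $\mathfrak c$. If all $SL_2$-weights of $\mathcal N$ were less than $p$, then $f$ would be injective on the positive weight spaces. Hence $p=3$, $e\in\mathfrak g(1)$ and $\mathcal N(2)\ne0$.

For $D_7$ it follows that the natural module $\mathfrak g(2)$ has no trivial summand. So it is simple, with $X$ of type $D_7$ or $B_2$, or it is $7\perp7$, with $X$ of type $B_3$, $G_2$ or $A_2$. Except for $A_2$, the relevant restricted Weyl modules have no trivial factor, and so $\mathcal N(2)=0$. Thus $X=SL_3$, and the modules are as follows.

| $G$ | $\mathfrak g(1)$ | $\mathfrak g(2)$ |
|---|---|---|
| $F_4$ | $W\oplus K$ | $W$ |
| $E_7$ | $\mathrm{St}\oplus W\oplus K$ | $W$ |
| $E_8$ | $(W\oplus K)\otimes(W\oplus K)^{[r]}$ | $W\oplus W^{[r]}$ |

By (4.1), $\mathcal N(1)$ and $\mathcal N(2)$ have equal dimension: 1 for $F_4$ and $E_7$, and 2 for $E_8$. So every nontrivial $SL_2$-composition factor of $\mathcal N$ is $L(4)=L(1)\otimes L(1)^{[1]}$. Consequently
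$$e:\mathcal N(1)\to\mathcal N(2)\quad\text{and}\quad f:\mathcal N(2)\to\mathcal N(1)\quad\text{are bijective.}\tag{4.2}$$
Hence $m=1$. For $E_8$ this is (c).

For $F_4$ and $E_7$, the pair $(L,\pi)$ is unique up to conjugacy, and $\pm\lambda$ are conjugate in $C$. Given two 1-lifts with $z\ne0$, conjugation by $S$ and $Q$ makes their cocycles $\gamma_1$ equal. They then differ by a class in $\mathcal N(2)$. The positive root group of $C$ changes this class by an arbitrary multiple of $ez$. By (4.2) the lifts are conjugate, which gives (a).

Lemma 3.2(a) also applies to the Levi subgroups $D_5<E_6$, $E_6<E_7$, $E_7<E_8$ and $D_7<E_8$. So $\varphi_K$ is conjugate into none of them. In particular, it is not conjugate to $\pi$ in the remaining steps.

**Step 4: $L'=D_4$.** Here $\pi(X)\subset G_2\subset D_4$. This $G_2$ commutes with a subgroup $C_0\supset S$ of type $A_2$, $C_3$ or $F_4$, for $G=E_6$, $E_7$ or $E_8$ respectively [T1, Theorem 3.1].

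The nonzero $S$-weights are the roots of $C_0$. We have $\mathfrak g_\chi=W\oplus K$ for short roots and $\mathfrak g_\chi=K$ for long roots, where all roots of $A_2$ count as short. So the nonzero weights of $\mathcal N$ are the short roots, each occurring once.

Thus $\mathcal N$ has just one nontrivial composition factor. It is the same as that of the split simple cubic Jordan algebra $J$ of dimension 9, 15 or 27 on which $C_0$ acts. Apply Lemma 3.5, and identify $\mathcal N(m)$ with $J(m)$. Then $z$ is nilpotent and $\lambda$ is optimal for it.

The algebra $J$ has two nonzero nilpotent orbits, represented by $e_{13}$ and $e_{12}+e_{23}$ in $M_3(K)\subset J$. This follows from Jordan normal form in dimensions 9 and 15; for dimension 27 see [Jac, Chapter IX]. For both elements, $\operatorname{diag}(t,1,t^{-1})$ is optimal. Indeed, it is optimal in the short root Levi subgroup of type $A_2$, and that subgroup is the centraliser of a torus fixing both elements. By Kempf's uniqueness statement we may assume that $(z,\lambda)$ is one of these two pairs.

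Now $\mathcal N(2)=Ke_{13}$, and $\mathcal N(i)=0$ for $i>2$. Lemma 3.3(a) puts the lift in a Levi subgroup of type $D_5$ in the first case, and of type $E_6$ in the second. Therefore
$$G=E_6,\qquad m=1,\qquad z=e_{12}+e_{23}.\tag{4.3}$$
As in Step 3, all such lifts are conjugate, because $[e_{12},z]=e_{13}$. This gives (a).

**Step 5: $L'=A_6$ in $E_8$.** Use coordinates on the characters of $S$ adapted to $E_7A_1$. The nonzero weights and their modules are
$$(\pm1,\pm1):\Lambda^2W,\quad(\pm2,0):\Lambda^3W,\quad(\pm3,\pm1),(\pm4,0):W,\quad(0,\pm2):K.$$
By (4.1), the nonzero weights of $\mathcal N$ are $(\pm2,0)$, $(\pm4,0)$ and $(\pm3,\pm1)$. Let $P^+$ be the $E_7$-parabolic given by the weights $(i,j)$ with $j\geq0$.

Up to signs, our minimal parabolic is defined by $\lambda=(\lambda_1,\lambda_2)$, with $\lambda_i>0$ and $\lambda_2\neq3\lambda_1$. If $\lambda_2>3\lambda_1$, then Lemma 3.3(a) puts the lift in $P^+$.

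Otherwise that lemma lets us assume that $\gamma$ involves only weights with $i\geq2$. The corresponding unipotent group is the direct product of a subgroup of $E_7$ and $W\otimes K^2$. The factor $A_1$ acts naturally on $H^1(X,W\otimes K^2)=K^2$. So we can move that component of $\gamma$ into weight $(3,1)$, and again the lift lies in $P^+$.

Neither $W$ nor $\Lambda^2W$ has a nonzero fixed vector. Lemma 3.2(b) therefore excludes this case.

**Step 6: $L'=D_4A_2$ or $E_6$ in $E_8$.** Here $\pi(X)$ is diagonal in $Z\times A\subset G_2\times F_4$. The group $Z$ is the short root $PGL_3$ of $G_2$. The group $A$ is the long or the short root $SL_3$ of $F_4$, respectively. Let $C_0\supset S$ be the other factor of $A_2\tilde A_2<F_4$.

We first check smoothness. We have $\mathfrak g_2^Z=0$, because the short roots generate the character lattice of $G_2$. Root space decomposition gives $\dim\mathfrak f_4^A=8$. The quotient $\mathfrak g/(\mathfrak g_2\oplus\mathfrak f_4)$ has the composition factors of $7\otimes26$. These come from twists of $W$, tensored with $K$, with twists of 3-dimensional modules, or with a different twist of $W$. None is trivial. So $C$ is smooth and $C^\circ=C_0$.

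Let $\varepsilon_i$ be the weights of the natural $C_0$-module $K^3$. The nonzero $S$-weights on $\mathfrak g$ are the roots of $C_0$, the $\pm\varepsilon_i$, and, for $D_4A_2$, the $\pm2\varepsilon_i$. The last afford twists of 3-dimensional modules, so they do not occur in $\mathcal N$. Each root occurs in $\mathcal N$ once for $D_4A_2$, and not at all for $E_6$.

Decompose $\mathcal N=\mathcal N_0\oplus\mathcal N_1\oplus\mathcal N_2$ under $Z(C_0)=\mu_3$. Then $\mathcal N_1$ and $\mathcal N_2$ are sums of copies of $K^3$ and of its dual. The module $\mathcal N_0$ has at most one nontrivial composition factor, namely $\mathfrak{sl}_3/K$.

Apply Lemma 3.5. We may regard $z$ as a tuple $(z_0,(v_j),(w_j))$ of degree $m$, consisting of a matrix, vectors and covectors, for which $\lambda$ is optimal. By Lemma 3.4(b), there is a nonzero $y\in\mathfrak{sl}_3$ of negative degree such that
$$[y,z_0]=c\cdot1\ \text{ for some }c\in K,\qquad yv_j=0,\qquad w_jy=0.$$
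If $c=0$, then $1+y$ fixes the tuple but does not lie in $P_\lambda$. This contradicts Kempf's theorem. So $c\ne0$, $L'=D_4A_2$, and $y$ has degree $-m$.

Let $v\in K^3$ be a nonzero vector of highest degree. Then $z_0y^iv=-ic\,y^{i-1}v$, so $v,yv,y^2v$ form a basis, with degrees $m,0,-m$. It follows that all $v_j$ and $w_j$ vanish. It also follows that $\mathcal N_1$ and $\mathcal N_2$ vanish in degrees above $m$.

By Lemma 3.3(a), the lift is $Q_m$-conjugate into $M=C_G(Z(C_0))^\circ=E_6A_2$. The module $\mathfrak g/\mathfrak m$ has no trivial composition factor. So the corresponding point of $(G/M)^X$ is isolated, and it is $k$-rational by Lemma 3.1.

Since $\lambda$ is a cocharacter of $E_6$, the projection to $E_6$ is reducible over $K$. It is $k$-irreducible, because a proper parabolic $k$-subgroup of $M$ lies in one of $G$. This gives (b). ∎

## 5. The groups $F_4$, $E_6$ and $E_7$

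Assume now that $p=3$, that $k$ is imperfect, and that $X=SL_3$. Let $\tau$ be inverse transpose. A subgroup of type $A_2$ determines its parametrisation by $X$ up to $PGL_3(k)\rtimes\langle\tau\rangle$.

On $k_a$ the Jordan trace vanishes, $v^\#=v^2$, and $\operatorname{Nm}(v)=v^3$. Over $K$, rescaling the last two summands identifies $\varphi_a$ with $\varphi_1$. Thus $\varphi_a$ is the twist of $\varphi_1$ by the class $a\in H^1(k,\mu_3)$, where $\mu_3$ acts on $J_1$ with weights $0,1,-1$, up to sign. The isomorphism $(x_0,x_1,x_2)\mapsto(x_0^t,x_2^t,x_1^t)$ shows that $\varphi_a\tau$ is $F_4(k)$-conjugate to $\varphi_{1/a}$.

### 5.1. Irreducibility of $\varphi_a$

Put $n=u-a^{1/3}\in k_a\otimes K$. The fixed vector $n^2$ is nonzero, with $(n^2)^\#=0$ and trace zero. So it is a highest weight vector for $F_4$. Over $K$, the map $\varphi_a$ therefore lies in a $B_3$-parabolic.

Its composition factors on $J_a\otimes K$ are three copies of $W$ and six of $K$. Hence its image in $B_3$ acts as $W$, and is irreducible in $B_3$ and in $D_4<E_6$. By [Se, Proposition 3.3], every parabolic of $E_6$ that is minimal among those containing it has type $D_4$.

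A maximal parabolic $k$-subgroup of $E_6$ containing $\varphi_a(X)$ must then have type $D_5$. It stabilises a line $kv$, with $v^\#=0$, in $J_a$ or in $J_a^*\cong J_a$. This gives $0\ne v\in k_a$ with $v^2=0$.

So if $a$ is not a cube, $\varphi_a$ is $k$-irreducible in $E_6$, and hence in $F_4$. In particular, $\varphi_1$ represents the class in Proposition 4.1(a) for these two groups.

### 5.2. Forms in $F_4$ and $E_7$

Let $\psi$ be $\varphi_1$ or $\sigma_1$. It is irreducible in $M=A_2\tilde A_2$ or $A_2A_5$ respectively. Let $t$ span the Lie algebra of $Z(M)=\mu_3$.

In both cases $\psi$ is conjugate to a lift, with $z\ne0$, of the map $\pi$ of Step 3. For $\sigma_1$ this is [T1, Lemma 6.3 and its proof, and Corollary 2]: its image is non-$G$-cr and projects to the irreducible $A_2$ of an $A_6$-parabolic.

By Lemma 3.4(a), the lowest term of a fixed vector in $\mathfrak g$ kills $z$. If $m=2$, then $h$ and $f$ do not kill $z$, so $t$ would be nilpotent. Hence $m=1$. Then $h$ and $e$ do not kill $z$, by (4.2). Therefore
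$$\mathfrak g^{\psi}=Kt,\qquad t\notin\operatorname{Lie}P,$$
where $P$ is the unique proper parabolic containing $\psi(X)$, by Lemma 3.6. Since $m=1$, the map $\sigma_1$ also represents the class in Proposition 4.1(a).

The group $C_G(\psi)^\circ$ is thus of multiplicative type. It centralises $Z(M)$, so it lies in $M$, and by Schur's lemma it equals $Z(M)$. Hence $C_G(\psi)$ normalises $M$. The outer elements of $N_G(M)=M.2$ induce graph automorphisms on both factors, so they do not centralise $\psi$. Thus $C_G(\psi)=\mu_3$.

It follows that the $k$-forms of $\psi$ are classified by $k^*/k^{*3}$. They are the $\varphi_a$, or the $\sigma_a$. In $E_7$, an outer element of $N_G(M)$ carries $\sigma_1$ to $\sigma_1\tau$ and inverts $\mu_3$. So $\sigma_a\tau$ is conjugate to $\sigma_{1/a}$.

Suppose $\sigma_a(X)$ lies in a proper parabolic $k$-subgroup $P'$. The transporter from $(\sigma_1,P)$ to $(\sigma_a,P')$ is a torsor under $\mu_3\cap P=1$. It therefore has a $k$-point, and $a$ is a cube.

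### 5.3. Forms in $E_6$ and $E_8$

In $E_8$, let $S_0\subset\eta(X)$ be the diagonal torus. Then $C_{E_8}(S_0)=E_6S_0$. The nonzero $S_0$-weights on $\mathfrak g$ form a root system of type $G_2$, so
$$N_{E_8}(S_0)(k)=N_{G_2}(S_0)(k)\,C_{E_8}(S_0)(k).\tag{5.1}$$
Let $U_v$ denote the quadratic Jordan operator. For $v\in k_a^*$ it is a norm similarity with multiplier $v^6$, and it acts on $k_a$ as multiplication by $v^2$. Every unit of $k_a$ is a square.

**Lemma 5.1.** *(a) The centraliser of $\varphi_a$ in $E_6^{\rm ad}(k)$ consists of the $U_v$, $v\in k_a^*$, modulo scalars. The same holds over $K$. Hence $S_0$ is a maximal torus of $C_{E_8}(\varphi_a)$.*

*(b) Let $G=E_6$ or $E_8$. Every $k$-homomorphism that is $G(K)$-conjugate to $\varphi_1$ is $G(k)$-conjugate to $\varphi_a$ for a unique $a\in k^*/k^{*3}$.*

*Proof.* The group $E_6^{\rm ad}(k)$ consists of the norm similarities modulo scalars. Suppose a similarity $g$ carries $\varphi_b$ to $\varphi_a$. Then $g(1)$ is a unit $v^2$ of $k_a$. So $U_v^{-1}g$ fixes the unit and is an algebra isomorphism. By §5.2, $a\equiv b$ modulo cubes, and $g=U_v$ if $a=b$. The centraliser has exponent 3, so it contains no nontrivial torus. This proves (a), and uniqueness for $E_6$.

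The maximal $k$-tori of $C_{E_8}(\varphi_a)$ are conjugate under its $k$-points, since the closure of those points is smooth. So a conjugacy between $\varphi_b$ and $\varphi_a$ in $E_8(k)$ may be assumed to normalise $S_0$. By (5.1), uniqueness for $E_8$ reduces to uniqueness for $E_6$.

For existence, note that $\varphi_1$ is diagonal in the subgroup $A_2^3$ preserving the three summands of $J_1$. Put $H=A_2^3$ in $E_6$, and $H=A_2^3S_0$ in $E_8$. Then $\mathfrak g/\mathfrak h$ is a sum of tensor products of untwisted 3-dimensional modules, together with trivial modules. So it is tilting.

By Lemma 3.1, $(G/H)^X$ has $k$-points in every neighbourhood of the point corresponding to $\varphi_1$. The characters of the three 3-dimensional modules are locally constant on this scheme. So we may assume that our homomorphism lies in $H$ and is $H(K)$-conjugate to $\varphi_1$. It is then a twist of $\varphi_1$ by a torsor under $C_H(\varphi_1)=Z(H)$. This group is $\mu_3$ or $\mu_3\times S_0$, and these twists are the $\varphi_a$. ∎

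The maps $\varphi_a$ and $\sigma_a$ factor through $PGL_3$, so inner automorphisms of $X$ do not change their classes. When $a$ is a cube, they are conjugate to reducible maps over $\mathbb F$, and so are $k$-reducible. This proves Theorem 2 for $F_4$, $E_6$ and $E_7$.

## 6. The group $E_8$

### 6.1. Rows (1) and (2)

Let $M=E_6\,\eta(X)$. Consider case (b) of Proposition 4.1. By §5, after conjugating and possibly composing with $\tau$, we have
$$\varphi(x)=\varphi_a(\mathrm{Fr}^sx)\,\eta(d_b\,\mathrm{Fr}^r(x)\,d_b^{-1}),\qquad rs=0,\quad a\notin k^{*3}.\tag{6.1}$$

**Irreducibility.** Let $\varphi$ be any map (6.1). Over $K$, the map $\varphi_a$ lies in the $D_4$-parabolic of $E_6$ defined by the coweights $\omega_1,\omega_6$. So $\varphi(X)\subset P_\lambda$ for all $\lambda\neq0$ in the cone they span.

In the building of $E_8$ this cone is a path with two edges. Its vertices $\omega_1$, $\omega_1+\omega_6$, $\omega_6$ have Levi types $D_5A_2$, $D_7$, $D_5A_2$. We examine the image of $X$ in each Levi subgroup.

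* At an edge, the Levi type is $D_4A_2$ and the image is irreducible.
* At an end vertex, the image lies in exactly one proper parabolic, by (4.3) and Lemma 3.6.
* At the middle vertex, the natural module is $W^{[s]}\oplus K\oplus(K^3\oplus K^{3*})^{[r]}$. It has exactly two nonzero totally singular submodules, so the image lies in exactly two proper parabolics.

The path is therefore a connected component of the fixed subcomplex. A convex subcomplex containing an edge is connected. So the five parabolics on this path are all the proper parabolics containing $\varphi(X)$.

Each meets $E_6$ in a proper parabolic containing $\varphi_a(X)$. By §5.1, none is defined over $k$. Thus $\varphi$ is $k$-irreducible but not absolutely irreducible.

**Conjugacy.** We first show that $\varphi(X)$ determines $M$. It lies in $H=A_2^3\,\eta(X)$ and has no nonzero fixed vector on $\mathfrak g/\mathfrak m$. Hence $\mathfrak g^\varphi$ has a basis $t,y,w_+,w_-$ as follows. The element $t$ spans $\operatorname{Lie}Z(M)$, the elements $t,y$ span $\operatorname{Lie}Z(H)$, and $w_\pm$ are the invariants in $(K^3)^{\otimes3}$ and its dual. We may take $[y,w_\pm]=\pm w_\pm$. So the centre of $\mathfrak g^\varphi$ is $Kt$, and $M=C_G(t)^\circ$.

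Any conjugacy between our subgroups thus lies in $N_G(M)(k)=M(k)\langle w\rangle$, where $w\in G_2(k)$ induces $\tau$ on $\eta(X)$. The image of $M(k)$ in $E_6^{\rm ad}(k)\times PGL_3(k)$ consists of the pairs $(g,h)$ such that the multiplier of $g$ is $\det(h)^{\pm1}$ modulo cubes, for a fixed sign.

By Lemma 5.1, the $M(k)$-classes of the maps (6.1) are therefore parametrised by $r$, $s$, $a\in k^*/k^{*3}$ and $b\in k^*/k_a^{*3}$.

Composing with $h\in PGL_3(k)$ multiplies $b$ by $\det(h)^{3^r}$. This removes $b$ if $r=0$, and has no effect if $r>0$. Finally, $w$ and $\tau$ preserve the form (6.1) only when applied together, and then they invert $a$ and $b$. This proves the assertions about rows (1) and (2).

### 6.2. The maps $\rho_\theta$

Let $a$ be a non-cube. The short $S_0$-weights are $\pm\varepsilon_i$, with $\varepsilon_1+\varepsilon_2+\varepsilon_3=0$. The corresponding root groups of $E_8$ are the $E_6$-modules $J_a$ and $J_a^*$. Identify $J_a^*$ with $J_a$ by the trace form $\operatorname{Tr}$.

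Identify the roots of $X$ with the short weights, with simple roots $\varepsilon_1,\varepsilon_2$. Write $e_\chi(t)$ for the elementary matrices. Scale the equivariant parametrisations $x_\chi:J_a\to G$ so that $x_\chi(t\cdot1)=\rho_1(e_\chi(t))$.

Up to constants, $E_6$-equivariance forces the commutator relations of the hexagon of $J_a$; compare [TW, (16.8)].

* If $\chi,\chi'$ are at $120^\circ$, then $[x_\chi(v),x_{\chi'}(w)]$ has short component $v\times w$, and long components $\operatorname{Tr}(v^\#,w)$ and $\operatorname{Tr}(v,w^\#)$.
* If they are at $60^\circ$, its only component is $\operatorname{Tr}(v,w)$.

On $k_a\otimes K$ the trace form vanishes and $v\times w=2vw$. So these elements satisfy the Steinberg relations of type $A_2$, with constants fixed by the case $v=w=1$.

Let $n(\chi)$ be the coefficient of $\varepsilon_2$ in $\chi$. For $\theta\in k_a^*$, set
$$\rho_\theta(e_\chi(t))=x_\chi(\theta^{n(\chi)}t).$$
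These elements again satisfy the Steinberg relations. The Steinberg symbols give a bimultiplicative morphism $\mathbb G_m^2\to G$, which is necessarily trivial. So $\rho_\theta$ is a homomorphism on $SL_3$. It is a $k$-morphism because it is one on the big cell, and it commutes with $\varphi_a$.

The torus $S_0$ normalises $\rho_\theta(X)$, so it lies in $\rho_\theta(X)$ by Lemma 5.1(a). Comparing actions on root groups shows that $\rho_\theta=\rho_1$ on the diagonal torus $T$ of $X$.

**Lemma 6.1.** *Every closed $k$-embedding $\rho:PGL_3\to G$ commuting with $\varphi_a$ is conjugate under $C_G(\varphi_a)(k)$ to $\rho_\theta$, for a unique $\theta\in k_a^*/k^*$. Composing with $\tau$ inverts $\theta$.*

*Proof.* By conjugacy of maximal $k$-tori, we may assume $\rho(T)=S_0$. The roots of the image have equal length, by (5.1), and they generate the character lattice. So they are the short weights. Using $N_{G_2}(S_0)$, we may assume $\rho=\rho_1$ on $T$.

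Equivariance now gives $\rho(e_{\varepsilon_i}(t))=x_{\varepsilon_i}(\theta_it)$ with $\theta_i\in k_a^*$, for $i=1,2$. These data determine $\rho$, since a homomorphism is determined by its restriction to a Borel subgroup.

By Lemma 5.1(a), the elements of $G(k)$ centralising both $S_0$ and $\varphi_a$ multiply $(\theta_1,\theta_2)$ by exactly the pairs $(c_1v,c_2v)$, with $c_i\in k^*$ and $v\in k_a^*$. So the complete invariant is $\theta=\theta_2/\theta_1$ modulo $k^*$.

Up to an inner automorphism, $\tau$ exchanges the simple roots. The reflection exchanging $\varepsilon_1$ and $\varepsilon_2$ is represented in $\eta(X)$, which commutes with $E_6$. Hence $\tau$ inverts $\theta$. ∎

### 6.3. Separating the two Frobenius twists

Let $\Pi:X\times X\to L_\lambda$ be the map to a Levi subgroup of type $D_7$ with natural module $(W\boxtimes K)\perp(K\boxtimes W)$. It is unique up to conjugacy, and $\mathfrak g(1)=(W\oplus K)\boxtimes(W\oplus K)$. Put $\Delta=(\mathrm{id},\mathrm{Fr}^r):X\to X\times X$, with $r\ge1$.

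**Lemma 6.2.** *Every 1-lift of $\Pi\Delta$ equals $\Psi\Delta$ for a unique 1-lift $\Psi$ of $\Pi$. If a conjugate of $\Psi\Delta$ is defined over $k$, then so is the corresponding conjugate of $\Psi$.*

*Proof.* Each composition factor of $\mathfrak g$ under $\Pi$ is $W\boxtimes W$ or is trivial on one factor. On each of them, restriction along $\Delta$ is bijective on $H^0$ and $H^1$, by (4.1), (V3) and the Künneth formula. So it is bijective on 1-cocycles.

The modules $\mathfrak g(1)$ and $\mathfrak g(2)$ are semisimple. Hence the cocycle $\gamma_1$ extends uniquely to $X\times X$. The extension lifts to $Q$, because $H^2(X\times X,\mathfrak g(2))=0$ by (4.1). On $\Delta(X)$, this lift differs from the given one by a cocycle in $\mathfrak g(2)$, which also extends uniquely. This proves the first statement.

Now replace $\Psi$ by a conjugate for which $\Psi\Delta$ is defined over $k$. Let $k'/k$ be a minimal finite extension over which $\Psi$ is defined. If $k'\ne k$, there is a nonzero $k$-derivation $\delta$ of $k'$.

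Base change along $\mathrm{id}+\epsilon\delta:k'\to k'[\epsilon]$ deforms $\Psi$. This gives a cocycle $X\times X\to\mathfrak g$ that vanishes on $\Delta(X)$. Restriction of cocycles is injective for each composition factor, hence for $\mathfrak g$. So the cocycle is zero, and $\Psi$ is defined over $\ker\delta$. This contradicts minimality. ∎

Write $\Psi=(\Psi_1,\Psi_2)$. The leading class of $\Psi\Delta$ is $(z_1,z_2)\in K^2$, where $z_j$ is the leading class of $\Psi_j$.

### 6.4. Rows (3) and (4)

**Irreducibility.** Over $K$, let $\lambda$ be a fundamental cocharacter of $F_4$ defining the unique proper parabolic of $F_4$ that contains $\varphi_a(X)$. It grades $J=J_a\otimes K$, with pieces of dimensions $1,8,9,8,1$. In $E_8$, the Levi subgroup $L_\lambda$ has type $D_7$, and $\mathfrak g(2)=\mathfrak f_4(2)\oplus(K^7\otimes J(2))$.

The fixed element $n=u-a^{1/3}$ is nilpotent. By Kempf's theorem and uniqueness of the parabolic, $n\in J(1)\oplus J(2)$. Its component in $J(1)$ is nonzero, since $n^2\ne0$.

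Write $\theta=c_0+c_1n+c_2n^2$. Then $\rho_\theta(X)\subset P_\lambda$, and its projection to $L_\lambda$ is $S_0(K)$-conjugate to $\rho_1$. So $(\varphi_a,\rho_\theta)$ is a 1-lift of a conjugate of $\Pi$. The leading class of $\varphi_a$ is nonzero, because $\mathfrak f_4(1)$ is a direct summand of $\mathfrak g(1)$.

By Lemma 3.6, $P_\lambda$ is the only proper parabolic containing a subgroup from row (3) or (4). If it were defined over $k$, then $P_\lambda\cap F_4$ would be too, contrary to §5.1. So these subgroups are $k$-irreducible but not absolutely irreducible. They are not conjugate to those of rows (1) and (2), which lie in five proper parabolics.

We also need the following fact:
$$\text{the leading class of }\rho_\theta\text{ vanishes if and only if }\theta\in k^*.\tag{6.2}$$
If $\theta\in k^*$, then $\rho_\theta$ commutes with $\lambda$. Otherwise $\theta$ generates $k_a$, so $c_1\neq0$. The cocycle $\gamma_1$ of $\rho_\theta$ then vanishes on $T$ and on the root group of $\varepsilon_1$, but not on the root group of $\varepsilon_2$. In a sum of copies of $W$ and $K$, a vector fixed by $T$ and one root group is fixed by $X$. So this cocycle is not a coboundary.

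**Completeness.** Let $\varphi$ be as in Proposition 4.1(c). By Lemma 6.2, $\varphi=\Psi\Delta$ with $\Psi$ defined over $k$. Both $\Psi_j$ induce closed embeddings of $PGL_3$, as their projections to $L_\lambda$ do. Choose $j$ with $z_j\ne0$, taking $j=1$ if possible.

Over $K$, use the model of $\Pi$ just found, with its $j$th factor in $F_4$. Then $z_j\in H^1(X,\mathfrak f_4(1))$, and this factor acts trivially on $\mathfrak g(2)/\mathfrak f_4(2)$. By Lemma 3.3(a) and Step 3, $\Psi_j$ is $G(K)$-conjugate to $\varphi_1$. By Lemma 5.1(b), we may assume $\Psi_j=\varphi_a$ over $k$.

Suppose $a$ is a cube, so that we may take $a=1$. Then $\varphi(X)$ lies in the reduced normaliser of $\varphi_1(X)$, which is defined over $\mathbb F$. This normaliser is reducible, because $\varphi_1$ is not $G$-cr and normal subgroups of $G$-cr groups are $G$-cr [BMR1, Theorem 3.10]. So $\varphi$ is $k$-reducible, a contradiction.

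Thus $a$ is not a cube. By Lemma 6.1 we may take the other factor of $\Psi$ to be some $\rho_\theta$. If $j=1$, we obtain row (3). If $j=2$, then $z_1=0$, and (6.2) gives row (4).

**Conjugacy.** The map $\varphi$ determines $P_\lambda$. The module $W\perp W^{[r]}$ then determines $r$ and $\Pi$, and Lemma 6.2 determines $\Psi$. Rows (3) and (4) are distinguished by whether $z_1$ vanishes.

Lemmas 5.1(b) and 6.1 show that $a$ and $\theta$ are complete invariants of the homomorphism. Inner automorphisms of $X$ have no effect, since $\varphi$ factors through $PGL_3$. The automorphism $\tau$ inverts both parameters. This completes the proof of Theorem 2. ∎

## 7. Proof of Corollary 3

Complete reducibility is preserved by separable field extensions [BMR2, Theorem 1.1]. So over the separable closure $k$ of $k_0$, the group $X$ is $k$-irreducible in some Levi $k$-subgroup $L$. It suffices to show that its projection to each simple factor of $L$ is absolutely irreducible [BMR1, Corollary 3.5].

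For exceptional factors, this is Theorem 2. For type $A$, it holds because simple $X$-modules over $k$ are absolutely simple.

For an orthogonal or symplectic factor, the natural module has no nonzero totally singular $k$-submodule. It is therefore an orthogonal sum of simple modules. Two isomorphic summands would contain a totally singular diagonal, because $k$ is closed under square roots. So the summands are distinct, and the projection is absolutely irreducible. ∎

## References

[ABS] H. Azad, M. Barry, G. Seitz, *On the structure of parabolic subgroups*, Comm. Algebra 18 (1990).

[BLU] F. Bannuscher, A. Litterick, T. Uchiyama, *Complete reducibility of subgroups of reductive algebraic groups over nonperfect fields IV: an $F_4$ example*, arXiv:2011.13659.

[BMR1] M. Bate, B. Martin, G. Röhrle, *A geometric approach to complete reducibility*, Invent. Math. 161 (2005).

[BMR2] M. Bate, B. Martin, G. Röhrle, *Complete reducibility and separable field extensions*, C. R. Math. 348 (2010).

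[BMRT] M. Bate, B. Martin, G. Röhrle, R. Tange, *Complete reducibility and separability*, Trans. AMS 362 (2010).

[CGP] B. Conrad, O. Gabber, G. Prasad, *Pseudo-reductive Groups*, 2nd ed., Cambridge, 2015.

[CST] D. Craven, D. Stewart, A. Thomas, *A new maximal subgroup of $E_8$ in characteristic 3*, arXiv:2103.12148.

[DG] M. Demazure, P. Gabriel, *Groupes algébriques*, Masson, 1970.

[Jac] N. Jacobson, *Structure and Representations of Jordan Algebras*, AMS, 1968.

[Jan] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., AMS, 2003.

[Ke] G. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978).

[LS] M. Liebeck, G. Seitz, *Reductive subgroups of exceptional algebraic groups*, Mem. AMS 121 (1996).

[LT] A. Litterick, A. Thomas, *Complete reducibility in good characteristic*, Trans. AMS 370 (2018); corrected version arXiv:1505.00939.

[Lü] F. Lübeck, *Small degree representations of finite Chevalley groups in defining characteristic*, LMS J. Comput. Math. 4 (2001).

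[Ma] B. Martin, *Reductive subgroups of reductive groups in nonzero characteristic*, J. Algebra 262 (2003).

[RR] S. Ramanan, A. Ramanathan, *Some remarks on the instability flag*, Tôhoku Math. J. 36 (1984).

[Sc] D. Sercombe, *Maximal connected $k$-subgroups of maximal rank in connected reductive algebraic $k$-groups*, arXiv:2103.16314.

[Se] J-P. Serre, *Complète réductibilité*, Séminaire Bourbaki 932, Astérisque 299 (2005).

[St] D. Stewart, *The reductive subgroups of $F_4$*, Mem. AMS 223 (2013).

[T1] A. Thomas, *Simple irreducible subgroups of exceptional algebraic groups*, J. Algebra 423 (2015); numbering as in arXiv:1310.2563.

[T2] A. Thomas, *Irreducible $A_1$ subgroups of exceptional algebraic groups*, arXiv:1501.04858.

[T3] A. Thomas, *The irreducible subgroups of exceptional algebraic groups*, Mem. AMS 268; arXiv:1608.05103.

[Ts] T. Tsujii, *A simple proof of Pommerening–Premet theorem*, J. Algebra 320 (2008).

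[TW] J. Tits, R. Weiss, *Moufang Polygons*, Springer, 2002.

[U] T. Uchiyama, *Complete reducibility of subgroups of reductive algebraic groups over nonperfect fields I*, arXiv:1511.08520.
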